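\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\S}{{\mathbb{S}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\abs}[1]{{\lvert #1\rvert}}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Desingularisation of symplectic torus quotients]{Desingularisation
  of symplectic torus quotients by surgery along fixed sets}
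\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of a theorem of Niederkrüger and Pasquotto:
  the quotient of a presymplectic manifold by a torus has a symplectic
  resolution, provided its singular set is compact.  We make the
  action of the whole torus free by repeating one surgery, which
  removes the fixed set of a single group element and glues in a disc
  bundle carrying an explicit $2$--form.  The result applies to
  generic symplectic quotients and to symplectic cuts.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Hamiltonian action of a compact connected Lie group $G$ on
a symplectic manifold $(W,\omega)$, and let $\nu\in\g^*$ be a regular
value of its moment map $\mu$.  The coadjoint stabiliser $\stab(\nu)$
acts locally freely on $\mu^{-1}(\nu)$, and its orbits are the null
leaves of the restriction of $\omega$.  The reduced space
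$\mu^{-1}(\nu)/\stab(\nu)$ is therefore a symplectic orbifold.  One
would like to turn it into a symplectic manifold by changing it only
near its singularities.  This note gives a simpler proof of the
following theorem of Niederkrüger and Pasquotto
\cite[Theorem~1]{NPtorus}, which extends their result for circle
actions \cite{NPcyclic}.

\begin{theorem}\label{main}
  Let $P$ be a presymplectic $\T^k$--manifold such that the singular
  set $X$ of the symplectic orbifold $M=P/\T^k$ is compact.  Then
  every neighbourhood $U$ of $X$ supports a symplectic resolution
  $p:\,\widetilde M\to M$.  Moreover, $p$ can be taken to be proper,
  with $p^{-1}(M-X)$ dense in $\widetilde M$.
\end{theorem}

For generic $\nu$ the group $\stab(\nu)$ is a maximal torus, so the
theorem applies to $P=\mu^{-1}(\nu)$.

\begin{corollary}[\cite{NPtorus}]
  Suppose that $\nu$ is a regular value of $\mu$ whose stabiliser is a
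  maximal torus.  If the reduced space at $\nu$ has compact singular
  set, then every neighbourhood of this set supports a symplectic
  resolution.
\end{corollary}

The proof in \cite{NPtorus}, which is the only one we know of, divides
out one circle factor at a time.  For each factor it runs a second
induction over the strata of largest isotropy.  Every step uses an
equivariant presymplectic Moser theorem, a Morse--Bott analysis of a
moment map, a reduction, and a stretching map to define the blow-down.
Our basic move is still a weighted blow-up, but three changes remove
most of this work.
\begin{itemize}
\item We keep the whole torus throughout and operate along the entire
  fixed set of one element, chosen as close to the identity as
  possible.  There is a single induction, and one count of group
  elements shows both that the new action is locally free and that its
  stabilisers are smaller.
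\item The form has to be preserved only outside $U$, so near the fixed
  set we just replace it by an averaged Taylor polynomial.  No Moser
  argument is needed, and the moment map becomes a positive definite
  quadratic form.
\item We delete only the fixed set, and not a tube around it.  The
  blow-down map is then the identity away from this set, and the new
  form is given by one formula.
\end{itemize}

Several ingredients come from earlier work.  The idea of rotating the
eigenbundles of the normal bundle, and of cutting along the difference
between this rotation and the given action, is taken from
\cite{NPcyclic,NPtorus}.  For smooth circle actions it is older, see
\cite[Section~3]{GGK} and compare \cite{HattoriTaniguchi}.  The disc
bundle and its form are Lerman's symplectic cut \cite{Lerman} written
in polar coordinates (see also \cite{Godinho}), and rescaling the form
radially is familiar from the ordinary symplectic blow-up
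\cite{McDuffSalamon}.  The weights are those used to resolve cyclic
quotient singularities \cite{Fujiki} and toric varieties
\cite[Section~2.6]{Fulton}.  Symplectic resolutions are also known for
isolated singularities \cite{CFM}, in dimension four \cite{Chen}, and
for homogeneous isotropy \cite{MunozRojo}, but these results do not
cover Theorem~\ref{main}.

\section{Presymplectic manifolds and their quotients}

We write $\T=\T^k$ and denote its Lie algebra by $\mathfrak{t}$.  A
differential form on a $\T$--manifold is \textbf{basic} if it is
invariant and its contraction with every vector tangent to an orbit
vanishes.  Basic forms stay basic under $d$, under multiplication by
invariant functions, and under pull-back by equivariant maps.

\begin{defi}
  A \textbf{presymplectic $\T$--manifold} is a manifold $P$ with a
  locally free $\T$--action and a closed $2$--form $\omega$ whose
  kernel at each point is the tangent space of the orbit.
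\end{defi}

Such a form is basic by Cartan's formula.  Conversely, for a locally
free action, a closed basic $2$--form is presymplectic as soon as its
kernel has dimension at most $k$ everywhere.  This is an open
condition.  Slices for the action make $M=P/\T$ into a symplectic
orbifold, whose form we also call~$\omega$.

Let $\Sigma\subset P$ be the set of points with non-trivial
stabiliser.  We use two standard facts about torus actions
\cite{Bredon}.  By the slice theorem, all stabilisers near a point $x$
are subgroups of $\stab(x)$.  Hence $\Sigma$ is closed, and if it is
compact, then only finitely many groups occur as stabilisers.  By the
principal orbit theorem, $\Sigma$ is nowhere dense if $P$ is connected
and the action is effective.

\begin{defi}
  We call $P$ \textbf{admissible} if $\Sigma$ is compact and nowhere
  dense.
\end{defi}

In this case the stabilisers act effectively on the slices, so the
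singular set of $M$ is $X=\Sigma/\T$.  It suffices to prove
Theorem~\ref{main} for admissible $P$, because we may treat each
component separately and divide $\T$ by the finite subgroup that acts
trivially on it.

\subsection{Symplectic resolutions}

\begin{defi}
  Let $U$ be a neighbourhood of $X$ in $M$.  A \textbf{symplectic
    resolution supported on $U$} is a symplectic manifold
  $(\widetilde M,\widetilde\omega)$ with a continuous surjection
  $p:\,\widetilde M\to M$ such that $p^{-1}(M-X)\to M-X$ is a
  diffeomorphism and $p^*\omega=\widetilde\omega$ on $p^{-1}(M-U)$.
\end{defi}

\section{Construction of the resolution}\label{sec: construction}

\subsection{Strategy}

We modify $P$ until the action is free, and only then pass to the
quotient.  One modification is described by the following lemma.

\begin{lemma}\label{surgery}
  Let $(P,\omega)$ be admissible with $\Sigma\neq\emptyset$, and let
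  $V$ be an invariant open neighbourhood of $\Sigma$.  There are an
  element $\gamma\neq1$ of $\T$ with non-empty fixed set $F$, and a
  presymplectic $\T$--manifold $(\widetilde P,\widetilde\omega)$
  containing the $\T$--manifold $P-F$ as a dense open subset, with
  complement $E$, such that:
  \begin{itemize}
  \item[(i)] the identity of $(P-F)/\T$ extends to a proper continuous
    map $p:\,\widetilde P/\T\to P/\T$ with $p(E/\T)=F/\T$;
  \item[(ii)] for every $y\in E$ there is an $x\in F$ with
    $\abs{\stab(y)}<\abs{\stab(x)}$;
  \item[(iii)] $\widetilde\omega=\omega$ on $P-V$.
  \end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
  A torus has finitely many subgroups of each finite order, so we can
  list the finite subgroups of $\T$ as $\Gamma_0,\Gamma_1,\dotsc$ with
  non-decreasing orders.  For admissible $P$ we use induction on
  \begin{equation*}
    c(P)=\sum_{\Gamma_j\text{ is a stabiliser in }P}2^j\;.
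  \end{equation*}
  If $\Sigma=\emptyset$, there is nothing to do.  Otherwise apply the
  lemma to the preimage $V$ of the interior of $U$.  The points of
  $\widetilde P$ with non-trivial stabiliser form a closed subset of
  $(\Sigma-F)\cup E$, which is nowhere dense and, by (i), compact.  So
  $\widetilde P$ is admissible, and the singular set of its quotient
  lies in $p^{-1}(X)$.

  Let $j$ be the largest index for which $\Gamma_j$ is the stabiliser
  of a point of $F$.  This group contains $\gamma$, so it does not
  occur on $P-F$.  By (ii), only groups with index less than $j$ in
  the list occur on $E$.  Hence
  \begin{equation*}
    c(\widetilde P)\le c(P)-2^j+\sum_{l<j}2^l<c(P)\;.
  \end{equation*}
  By induction the theorem holds for $\widetilde P/\T$ and the
  neighbourhood $p^{-1}(U)$.  Composing the resulting resolution with
  $p$ proves it for $M$ and $U$.
\end{proof}

It remains to prove Lemma~\ref{surgery}.  We will find a free circle
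action on the normal sphere bundle $S$ of $F$.  The manifold $P$ is
recovered from $P-F$ by adding $S$ as a boundary and collapsing the
spheres.  To get $\widetilde P$, we collapse the circles instead.

\subsection{A free circle action around a fixed set}

The elements of $\T-\{1\}$ that have a fixed point in $P$ form a
finite non-empty set.  Fix a norm on $\mathfrak{t}$, and choose a
shortest vector $\xi$ for which $\gamma=\exp\xi$ belongs to this set.
Then
\begin{equation}\label{eqn: shortest}
  \exp(t\xi)\text{ has no fixed point for }0<t<1\;.
\end{equation}
Indeed, by minimality the only alternative is $\exp(t\xi)=1$, and in
that case $(1-t)\xi$ would be a shorter choice.

The fixed set $F\subset\Sigma$ of $\gamma$ is a compact invariant
submanifold, whose components have positive (possibly different)
codimensions.  Since $\gamma$ has finite order, its linearisation
gives a splitting
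\begin{equation*}
  TP|_F=\ker(\gamma-1)\oplus\im(\gamma-1)=TF\oplus N\;.
\end{equation*}
The summands are $\omega$--orthogonal, because $\gamma u=u$ implies
$\omega(u,\gamma v-v)=0$.  As $\ker\omega\subset TF$, the normal
bundle $q:\,N\to F$ is a symplectic vector bundle.  Give it a
$\T$--invariant compatible complex structure, with norm
$\abs{v}^2=\omega(v,iv)$.  Then $\gamma$ is unitary on $N$ and does
not have the eigenvalue $1$.  Thus $N$ is an orthogonal sum of
finitely many $\T$--invariant subbundles $N_a$ with $0<a<1$, where
$\gamma$ acts on $N_a$ by $e^{2\pi ia}$.  For $v=\sum v_a$ and
$t\in\R$ put
\begin{equation*}
  \phi_t(v)=\sum_a e^{2\pi iat}\,v_a
  \qquad\text{and}\qquad
  \sigma_t(v)=\exp(-t\xi)\cdot\phi_t(v)\;.
\end{equation*}
Both are flows of symplectic bundle automorphisms commuting with $\T$.
Since $\phi_1=\gamma$, the flow $\sigma$ is an action of $\S^1=\R/\Z$.
It covers the flow $\exp(-t\xi)$ on $F$, so it is free
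by~\eqref{eqn: shortest}.

\subsection{Simplifying the form near the fixed set}

Use the exponential map of an invariant metric to identify a disc
bundle in $N$ with a neighbourhood of $F$ inside $V$.  Write
$m_s(v)=sv$, and let $R$ be the radial vector field on $N$.  In bundle
coordinates $(x,v)$, we denote by $\omega_x(v,dv)$ the $1$--form
$(\dot x,\dot v)\mapsto\omega_x(v,\dot v)$.

\begin{proposition}\label{propo: model}
  There are a basic $\sigma$--invariant $1$--form $\lambda$ on $N$,
  given in bundle coordinates by
  \begin{equation}\label{eqn: shape}
    \lambda=\tfrac12\,\omega_x(v,dv)+\sum_jQ_j(x,v)\,dx_j
    \qquad\text{with $Q_j$ a quadratic form in $v$,}
  \end{equation}
  and a presymplectic form $\omega'$ on $P$ that equals $\omega$
  outside $V$ and $q^*\omega+d\lambda$ near $F$.
\end{proposition}

\begin{proof}
  The homotopy formula gives $\omega=q^*\omega+d\beta$ on the disc
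  bundle, with the basic form
  \begin{equation*}
    \beta=\int_0^1m_s^*(\iota_R\omega)\,\frac{ds}{s}\;.
  \end{equation*}
  Since $TF$ and $N$ are $\omega$--orthogonal, we have
  $\iota_R\omega=\omega_x(v,dv)+O(\abs{v}^2)$, and therefore
  $\beta=\frac12\omega_x(v,dv)+O(\abs{v}^2)$.  By Taylor's formula,
  $s^{-2}m_s^*\beta$ converges as $s\to0$ to a basic form on $N$ of
  the shape \eqref{eqn: shape}.  Let $\lambda$ be the average of this
  limit over $\sigma$.  Condition \eqref{eqn: shape} says precisely
  that $m_s^*\lambda=s^2\lambda$ and that $\lambda$ restricts to
  $\frac12\omega_x(v,dv)$ on each fibre, so it survives the averaging.

  Take a smooth function $\chi$ equal to $1$ near $0$ and to $0$ on
  $[1,\infty)$, and for small $\delta>0$ set
  \begin{equation*}
    \omega'=\omega+d\bigl(\chi(\abs{v}/\delta)\,(\lambda-\beta)\bigr)\;.
  \end{equation*}
  This form is closed and basic.  It equals $q^*\omega+d\lambda$ near
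  $F$, and $\omega$ outside the compact tube $\{\abs{v}\le\delta\}$.
  We have $\lambda-\beta=O(\abs{v}^2)$ and hence
  $d(\lambda-\beta)=O(\abs{v})$, while the differential of the cut-off
  is $O(1/\delta)$.  So $\omega'-\omega=O(\delta)$ uniformly, and
  $\omega'$ is presymplectic when $\delta$ is small.
\end{proof}

Let $Z$ be the generator of $\sigma$.  It differs from the vertical
field $\sum2\pi ia\,v_a$ by a field tangent to the $\T$--orbits, so
\begin{equation*}
  r^2:=\lambda(Z)=\pi\sum_a a\,\abs{v_a}^2\;.
\end{equation*}
Thus $r$ is a norm on $N$ that is invariant under $\T$ and $\sigma$.
Let $S=\{r=1\}$, and let $\theta$ be the restriction of $\lambda$ to
$S$.  This form is basic and $\sigma$--invariant, and $\theta(Z)=1$.
Because $\lambda(R)=0$ and $m_s^*\lambda=s^2\lambda$, we have
$\lambda=r^2\theta$ in the polar coordinates
$S\times(0,\infty)\to N-F$, $(v,r)\mapsto rv$.  Choose $\epsilon>0$ so
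small that the tube $\{r\le\epsilon\}$ lies in our neighbourhood of
$F$ and
\begin{equation}\label{eqn: polar}
  \omega'=q^*\omega+d(r^2\theta)\qquad\text{for }0<r<\epsilon\;.
\end{equation}

\subsection{Surgery along the fixed set}

Let $D\subset\C$ be the open disc of radius $\epsilon$, with
coordinate $w=re^{2\pi i\psi}$.  The circle acts freely on $S\times D$
by
\begin{equation*}
  t*(v,w)=\bigl(\sigma_t(v),e^{-2\pi it}w\bigr)\;.
\end{equation*}
The quotient $L$ is a smooth disc bundle over $E=\{w=0\}=S/\sigma$, on
which $\T$ acts through the first factor.  Every circle orbit with
$w\neq0$ crosses $\{\psi=0\}$ exactly once, transversely.  Hence
$rv\mapsto[v,r]$ is an equivariant diffeomorphism from the punctured
tube $\{0<r<\epsilon\}\subset P$ onto $L-E$.  Gluing by this map, we
obtain the $\T$--manifold
\begin{equation*}
  \widetilde P=(P-F)\cup L\;,
\end{equation*}
in which $P-F$ is open and dense.  It is Hausdorff, because $r$,
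extended by $\epsilon$ outside $L$, is continuous and vanishes only on
$E$.  We now check the three claims of Lemma~\ref{surgery}.

\begin{proof}[Proof of \textup{(i)}]
  Let $p$ send the orbit of $[v,0]\in E$ to the orbit of $q(v)$.  This
  is well defined, since $\sigma$ moves $q(v)$ within its $\T$--orbit,
  and it maps $E/\T$ onto $F/\T$.  The map
  $S\times[0,\epsilon)\to L/\T$ induced by $(v,r)\mapsto[v,r]$ is a
  proper surjection, hence a quotient map.  Its composition with $p$
  is $(v,r)\mapsto\T\cdot rv$, so $p$ is continuous.  Finally, $p$ is
  proper, because it is a homeomorphism over the complement of $F/\T$
  and the preimage of $\{r\le\epsilon/2\}/\T$ is compact.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
  Let $y=[v,0]$ and $x=q(v)$.  Since $v\neq0$ and all the weights $a$
  lie in $(0,1)$, the path $t\mapsto\phi_t(v)$ is injective on the
  closed interval $[0,1]$.  If $g\in\stab(y)$, then
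  $g\cdot v=\sigma_t(v)$ for a unique $t\in[0,1)$.  The element
  $g'=\exp(t\xi)\,g$ then satisfies
  \begin{equation*}
    g'\cdot v=\phi_t(v)\;,
  \end{equation*}
  so it fixes $x$.  By this equation $g'$ determines $t$, and hence
  $g$.  Also $g'\neq\gamma$, because $\gamma\cdot v=\phi_1(v)$.  Thus
  $g\mapsto g'$ is an injection of $\stab(y)$ into
  $\stab(x)-\{\gamma\}$.
\end{proof}

In particular, the action on $\widetilde P$ is locally free.

\begin{proof}[Construction of $\widetilde\omega$ and proof of
  \textup{(iii)}]
  Choose a smooth function $f:\,[0,\epsilon^2)\to(0,\epsilon^2)$ with
  $f'>0$ everywhere and $f(u)=u$ for $u\ge\epsilon^2/2$.  On
  $S\times D$ consider
  \begin{align*}
    \Omega&=q^*\omega+d\bigl(f(r^2)\,(\theta+d\psi)\bigr)\\
    &=q^*\omega+d\bigl(f(r^2)\,\theta\bigr)
    +f'(r^2)\,d(r^2)\wedge d\psi\;.
  \end{align*}
  The second line shows that $\Omega$ is smooth across $w=0$, since
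  $d(r^2)\wedge d\psi$ is a constant area form on $D$.  The first line
  shows that $\Omega$ is closed, and basic both for $\T$ and for the
  circle: the generator $Z-\partial_\psi$ of the circle is annihilated
  by the invariant form $\theta+d\psi$, and $q$ projects it into
  $\ker\omega$.  So $\Omega$ descends to a closed basic form
  $\widetilde\omega$ on $L$.

  Setting $\psi=0$ gives
  $\widetilde\omega=q^*\omega+d\bigl(f(r^2)\,\theta\bigr)$ on $L-E$.
  This is the pull-back of \eqref{eqn: polar} under the equivariant
  open embedding $(v,r)\mapsto\bigl(v,\sqrt{f(r^2)}\bigr)$.  It is
  therefore presymplectic, and it agrees with $\omega'$ for
  $r^2\ge\epsilon^2/2$.  We extend it by $\omega'$ to the rest of
  $\widetilde P$, so that (iii) holds.

  It remains to look at $E$.  At $w=0$, the form $\Omega$ is the
  direct sum of an area form on $D$ and the form
  $q^*\omega+f(0)\,d\theta$ on $S$.  The latter is the restriction of
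  $\omega'$ to the hypersurface $\{r^2=f(0)\}$.  Restricting a
  skew-symmetric form to a hyperplane raises the dimension of its
  kernel by at most one, so $\dim\ker\Omega\le k+1$.  Dividing out the
  circle leaves $\dim\ker\widetilde\omega\le k$, and
  $\widetilde\omega$ is presymplectic along $E$ too.
\end{proof}

This completes the proofs of Lemma~\ref{surgery} and
Theorem~\ref{main}.

\section{Symmetries and symplectic cuts}

Like the construction in \cite{NPtorus}, ours respects additional
symmetries.

\begin{proposition}\label{propo: symmetries}
  In Theorem~\ref{main}, suppose that a compact connected Lie group
  $K$ acts on $P$, commuting with $\T$ and preserving $\omega$.  Then
  we can arrange that $K$ acts symplectically on $\widetilde M$ and
  that $p$ is equivariant.  If a generator $Y$ of the action satisfies
  $\iota_Y\omega=dh$ on $P$, then it has a Hamiltonian on
  $\widetilde M$ that agrees with $h$ over $M-U$.
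\end{proposition}

\begin{proof}
  It is enough to consider one surgery.  The set $F$ is
  $K$--invariant, and we choose the metric and the complex structure
  to be $K$--invariant as well.  Then $K$ commutes with $\sigma$ and
  preserves $\beta$, $\lambda$ and $r$.  So it acts on
  $(\widetilde P,\widetilde\omega)$, and $p$ is equivariant.

  On $P-F$ we have $\widetilde\omega=\omega+d\alpha$ for the
  $K$--invariant form
  \begin{equation*}
    \alpha=\chi(\abs{v}/\delta)\,(\lambda-\beta)
    +\bigl(f(r^2)-r^2\bigr)\,\theta\;,
  \end{equation*}
  where both terms are extended by zero.  Hence
  $\widetilde h=h-\alpha(Y)$ is a Hamiltonian for $Y$ on $P-F$, equal
  to $h$ outside $V$.  Near $F$, the identity
  $\omega=q^*\omega+d\beta$ gives $h=h\circ q-\beta(Y)$, and so
  $\widetilde h=h\circ q-f(r^2)\,\theta(Y)$.  Since $h$ is
  $\T$--invariant, this formula defines a smooth circle-invariant
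  function on $S\times D$.  Thus $\widetilde h$ extends smoothly over
  $E$.
\end{proof}

For example, let $h$ generate a circle action on a symplectic manifold
$W$, and let $b$ be a regular value with $h^{-1}(b)$ compact.  The two
symplectic cuts at $b$ are the circle quotients of the presymplectic
manifolds
\begin{equation*}
  P_\pm=\bigl\{(x,z)\in W\times\C\bigm|h(x)=b\pm\abs{z}^2\bigr\}\;,
\end{equation*}
and their singularities lie in the compact cut locus $\{z=0\}$.  Apply
Proposition~\ref{propo: symmetries} with $K=\S^1$ acting on the factor
$W$.  As in \cite[Section~4]{NPtorus}, we find that both cuts are
resolved by Hamiltonian $\S^1$--manifolds, with the form, the action
and the Hamiltonian unchanged outside any given neighbourhood of the
cut locus.

\end{document}
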